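# One-body density matrix of weakly interacting disordered Bose gases in nearly linear time: a landscape approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical scheme is constructed for the one-body density matrix of a weakly interacting Bose gas in extended Bogoliubov theory, with a proven cost that is nearly linear in the number of lattice sites. Given the mean-field density, one run yields the logarithm of the reduced density matrix for all pairs of points, with a prescribed relative error. This holds in every dimension, at every temperature and for an arbitrary external potential. Weak links enter the cost only through logarithms. By comparison, the kernel polynomial scheme of Saliba, Lugan and Savona [New J. Phys. **15**, 045006 (2013)] needs a separate iteration for each point, and we show that its length must grow as a power of the inverse weak-link strength. The main ingredient is a preconditioner built from a landscape function. It brings the condition number of the imaginary-frequency Bogoliubov operator below 2.7 for all potentials, interaction strengths and frequencies. The scheme is applied to Gaussian disorder and to the cumulative density of states.

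## 1. Introduction

It has been understood since the late 1980s that quenched disorder can turn a superfluid of repulsive bosons into a compressible insulator, the Bose glass [1, 2]. Ultracold atoms later made the weakly interacting side of this problem accessible to experiments [3]. In that regime the coherence of the gas is described by the density-phase Bogoliubov theory of Mora and Castin [4], in which the one-body density matrix involves a sum over all quasiparticle modes. Fontanesi, Wouters and Savona evaluated this sum by diagonalization to map out the one-dimensional phase diagram [5]. On a lattice of $n=L^d$ sites, full diagonalization takes of order $n^3$ operations.

Saliba, Lugan and Savona [6] replaced diagonalization by the kernel polynomial method (KPM) [7]. With $N_{\rm mom}$ Chebyshev moments, their scheme costs $nN_{\rm mom}$ operations for one pair of points and $n^2N_{\rm mom}$ for a complete map of a disordered sample. In one dimension they found that $N_{\rm mom}$ grows at least linearly with $L$ and becomes very large deep in the insulator. Their later study of the two-dimensional density of states used $10^6$ moments [8]. Chebyshev expansions remain a method of choice for large quadratic bosonic systems [9].

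Several other tools are available. Iterative eigensolvers give selected Bogoliubov modes [10], and Brownian dynamics samples thermal Bogoliubov fields without diagonalization [11]. Pole expansions with selected inversion, developed for electronic structure, cost $n$, $n^{3/2}$ and $n^2$ operations per pole for $d=1,2,3$ [12]. Nearly linear algorithms exist for graph Laplacians with arbitrary weights. They solve linear systems [13, 14], approximate all effective resistances [15] and apply fractional powers [16]. They do not apply directly here, because the squared Bogoliubov energies are the eigenvalues of a product of two noncommuting operators, and that product is not a Laplacian. We know of no earlier nearly linear scheme for the Bogoliubov density matrix in an arbitrary potential.

Here we reduce the Bogoliubov problem to Laplacian problems, losing only a universal constant. The reduction uses a variant of the localization landscape of Filoche and Mayboroda [17, 18]. We combine it with a classical rational expansion and with random projections in the manner of Spielman and Srivastava [15]. The whole density matrix is then obtained, in compressed form and with accuracy $\epsilon$, in $n\epsilon^{-2}$ operations up to logarithms. This improves on the KPM scaling in every dimension, and on selected inversion for $d\ge2$. All results are analytical, and no numerical tests are reported.

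Section 2 sets up the theory and identifies the limitation of the KPM. Section 3 derives the preconditioner and the scheme. Section 4 treats Gaussian disorder and the density of states, and section 5 concludes.

## 2. One-body density matrix in Bogoliubov theory

### 2.1. Lattice model and Bogoliubov modes

We consider a connected graph with $n\ge2$ sites and $m$ bonds. The single-particle Hamiltonian $H_0$ has off-diagonal elements $-t_{rr'}<0$ on the bonds and diagonal elements $V_r+\sum_{r'}t_{rr'}$, with $V$ arbitrary. The finite-difference model of Ref. [6] is the periodic cubic lattice, for which $m=dn$. The lattice spacing and $k_B$ are set to one. Functions on the sites also denote the corresponding diagonal matrices, and inequalities between symmetric matrices refer to quadratic forms.

The ground state $\psi=\sqrt{\rho_0}>0$ solves the Gross-Pitaevskii equation (GPE) with coupling $g>0$. As in Ref. [6], it is the input of the scheme. We write

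$$
A=H_0+g\rho_0-\mu,\qquad W=2g\rho_0,\qquad B=A+W, \tag{1}
$$

so that the GPE reads $A\psi=0$.

Let $K$ be any symmetric matrix with the same off-diagonal elements as $H_0$, and let $\phi>0$. Expanding the squares gives the ground-state representation

$$
\langle\phi f,K\phi f\rangle=\sum_{\{r,r'\}}t_{rr'}\phi_r\phi_{r'}(f_r-f_{r'})^2+\sum_r\phi_r(K\phi)_rf_r^2 . \tag{2}
$$

For $K=A$ and $\phi=\psi$, it shows that $A=D^\top D$, where $D$ maps sites to arbitrarily oriented bonds:

$$
(Dy)_{rr'}=\sqrt{t_{rr'}\psi_r\psi_{r'}}\left(\frac{y_r}{\psi_r}-\frac{y_{r'}}{\psi_{r'}}\right). \tag{3}
$$

Hence $A\ge0$, its kernel is spanned by $\psi$, and $B>0$.

Factorizations of this kind are a standard way to symmetrize bosonic eigenproblems [19]. The $m\times m$ matrix

$$
Y=DBD^\top \tag{4}
$$

has the same kernel as $D^\top$. It has $n-1$ positive eigenvalues $E_j^2$, with orthonormal eigenvectors $z_j$. Define

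$$
p_j=E_j^{-1/2}D^\top z_j,\qquad q_j=E_j^{-3/2}BD^\top z_j . \tag{5}
$$

Then $Bp_j=E_jq_j$, $Aq_j=E_jp_j$ and $\langle p_j,q_k\rangle=\delta_{jk}$. These are the Bogoliubov-de Gennes equations and their normalization for

$$
u_j=\tfrac12(p_j+q_j),\qquad v_j=\tfrac12(p_j-q_j).
$$

The $p_j$ span the orthogonal complement of $\psi$.

For two distinct sites let $b=e_r/\psi_r-e_{r'}/\psi_{r'}$, where $e_r$ is a unit vector. Note that $b\perp\psi$. At temperature $T$ and fixed particle number, the reduced one-body density matrix is [4]

$$
g_1(r,r')=e^{-S(r,r')/2},\qquad S=\sum_j\left[(1+N_j)\langle v_j,b\rangle^2+N_j\langle u_j,b\rangle^2\right], \tag{6}
$$

with $N_j=N(E_j)$ and $N(E)=(e^{E/T}-1)^{-1}$. At $T=0$ this is the quantity computed in Ref. [6]. We take Eq. (6) as the definition of the problem.

### 2.2. Bounds on the spectrum and on the exponent

Introduce the energy scale and the contrast

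$$
\Lambda=2\max_rB_{rr},\qquad \kappa=\frac{\Lambda}{\min\{\min_rW_r,\ \min_{\{r,r'\}}t_{rr'}\}}\ge2 . \tag{7}
$$

Using $(f_r-f_{r'})^2\le2f_r^2+2f_{r'}^2$ in Eq. (2), we find that $A$ is bounded by twice its diagonal part. Thus $0\le A\le B\le\Lambda$. Unless stated otherwise we use units in which $\Lambda=1$, so that $\|D\|\le1$ and $E_j\le1$.

If $y=\psi f\perp\psi$, then $\min f\le0\le\max f$. The Cauchy-Schwarz inequality along a path joining the two extrema gives

$$
|y|^2\le n\psi_{\max}^2(\max f-\min f)^2\le\frac{n^2\psi_{\max}^2}{t_{\min}\psi_{\min}^2}\langle y,Ay\rangle\le n^2\kappa^2\langle y,Ay\rangle .
$$

Since $Y\ge DD^\top/\kappa$, and $DD^\top$ has the same nonzero spectrum as $A$,

$$
a\le E_j^2\le1,\qquad a=n^{-2}\kappa^{-3}. \tag{8}
$$

To control relative errors we also need a lower bound on $S$. Put $\alpha_j=\langle p_j,b\rangle$ and $\beta_j=\langle q_j,b\rangle$. We have $Db=\sum_jE_j^{1/2}\alpha_jz_j$ and $b=\sum_j\beta_jp_j$, which give the sum rules

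$$
\sum_jE_j\alpha_j^2=\langle b,Ab\rangle,\qquad\sum_jE_j\beta_j^2=\langle b,Bb\rangle,\qquad\sum_j\alpha_j\beta_j=|b|^2 . \tag{9}
$$

The first two sums are at most $|b|^2$. Subtracting them and using $E_j\le1$,

$$
\frac{|b|^2}{\kappa}\le\langle b,Wb\rangle=\sum_j(\beta_j-\alpha_j)E_j(\beta_j+\alpha_j)\le2|b|\,|\beta-\alpha| .
$$

Now $\langle v_j,b\rangle=(\alpha_j-\beta_j)/2$, and $1+N_j\ge\max(1,T/E_j)\ge(1+T)/2$. Therefore

$$
S\ge\frac{(1+T)|b|^2}{32\kappa^2}. \tag{10}
$$

### 2.3. Weak links and the kernel polynomial method

In the present notation, the zero-temperature estimate of Ref. [6] is

$$
S^{\rm KPM}=\frac{d_0M_0}{2}+\frac2\pi\sum_{k\ {\rm odd},\ k<N_{\rm mom}}(-1)^{(k-1)/2}\,\frac{d_kM_k}{k},
$$

$$
M_k=\sum_j\left[\mathsf T_k\!\left(\frac{E_j}{E_{\max}}\right)\langle v_j,b\rangle^2-\mathsf T_k\!\left(-\frac{E_j}{E_{\max}}\right)\langle u_j,b\rangle^2\right].
$$

Here $d_k\in[0,1]$ are damping factors, $\mathsf T_k$ are Chebyshev polynomials and $E_{\max}\ge\max_jE_j$.

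By Eq. (9), $M_0=-|b|^2$. For odd $k$, the inequality $|\mathsf T_k(x)|\le k|x|$ and Eq. (9) give $|M_k|\le k\Lambda|b|^2/E_{\max}$. In any units, it follows that

$$
S^{\rm KPM}\le N_{\rm mom}\frac{\Lambda|b|^2}{\pi E_{\max}}. \tag{11}
$$

Consider an open chain of four sites with $\psi=1$, $W=1$ and hoppings $1,\tau,1$, where $\tau\to0$. Equation (11) gives $S^{\rm KPM}\le2N_{\rm mom}$. The matrix $A=B-1$ has an eigenvalue $\lambda\sim\tau$ whose eigenvector tends to $(1,1,-1,-1)/2$. The corresponding mode has

$$
|v|^2=\frac{2\lambda+1}{4\sqrt{\lambda(\lambda+1)}}-\frac12 .
$$

Across the weak link, therefore, $S\sim1/(4\sqrt\tau)\sim\sqrt\kappa/8$. The KPM needs at least of order $\sqrt\kappa$ moments merely to reach the right order of magnitude. The scheme below depends on $\kappa$ only through $\ln\kappa$.

## 3. Landscape scheme for the one-body density matrix

We count exact real arithmetic operations, with elementary functions and random numbers at unit cost. Running times are expectations over the random choices of the algorithm. For an accuracy $0<\epsilon\le1/2$, we set $\Theta=\ln(n\kappa/\epsilon)$. The symbol $\tilde O$ hides a fixed power of $\Theta$ and an absolute constant.

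### 3.1. A universal preconditioner

At imaginary energy $E=i\omega$, with $\omega>0$, the Bogoliubov-de Gennes equations for $(x,y)=(p,-iq)$ are governed by the real symmetric matrix

$$
\mathcal M=\begin{pmatrix}B&\omega\\\omega&-A\end{pmatrix}. \tag{12}
$$

Block-diagonal preconditioning of such saddle-point matrices is well established [20, 21]. When the blocks commute, as in the constant-coefficient Cahn-Hilliard analysis of Ref. [22], one can work mode by mode. Here they do not commute, and $W/\omega$ may be very large in some regions and very small in others.

We define the landscape $h$ and the preconditioner $\mathcal P$ by

$$
(B+\omega)(h\psi)=\omega\psi,\qquad\mathcal P=\begin{pmatrix}B+\omega&0\\0&A+\omega h\end{pmatrix}. \tag{13}
$$

The matrix $B+\omega$ is positive definite with nonpositive off-diagonal elements, so its inverse has nonnegative elements. Comparing Eq. (13) with $(B+\omega)\psi=(W+\omega)\psi$ gives

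$$
\frac{\omega}{\omega+\max W}\le h_r\le1 . \tag{14}
$$

Apply Eq. (2) with $K=B+\omega$, $\phi=h\psi$ and $y=\psi f$:

$$
\langle hy,(B+\omega)hy\rangle=\sum_{\{r,r'\}}h_rh_{r'}\,t_{rr'}\psi_r\psi_{r'}(f_r-f_{r'})^2+\omega\langle y,hy\rangle .
$$

By Eq. (14), the sum over bonds lies between $0$ and $\langle y,Ay\rangle$. Hence

$$
\omega h\ \le\ h(B+\omega)h\ \le\ A+\omega h . \tag{15}
$$

The left inequality is the effective-potential bound of landscape theory [18]. The right inequality holds because the source in Eq. (13) is the zero mode of $A$. It relates density and phase fluctuations with no error term involving the gradient of $h$.

We now locate the eigenvalues $\lambda$ of $\mathcal P^{-1}\mathcal M$, which are real. Dividing $A$, $B$ and $\omega$ by $\omega$ changes neither $h$ nor $\lambda$, so for this argument we set $\omega=1$.

*Outer bounds.* The left inequality in Eq. (15) says that $h^{-1}\le B+1$. For every $s>0$, therefore,

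$$
2|\langle x,y\rangle|\le s^{-1}\langle x,(B+1)x\rangle+s\langle y,hy\rangle .
$$

The choice $s=1$ gives $\mathcal M\ge-\mathcal P$. The choice $s=\varphi=(1+\sqrt5)/2$, for which $1+1/\varphi=\varphi$, gives $\mathcal M\le\varphi\mathcal P$.

*No eigenvalue in $(0,1/\sqrt2)$.* For such $\lambda$, the lower diagonal block of $\mathcal M-\lambda\mathcal P$ is $-K_+$, where

$$
0<K_+=(1+\lambda)A+\lambda h\le(1+\lambda)B+\lambda .
$$

Inversion reverses this inequality. The Schur complement thus satisfies

$$
(1-\lambda)B-\lambda+K_+^{-1}\ \ge\ \frac{B^2+1-\lambda^2(B+1)^2}{(1+\lambda)B+\lambda}\ >\ 0,
$$

because $(B+1)^2\le2(B^2+1)$. So $\mathcal M-\lambda\mathcal P$ is invertible.

*No eigenvalue in $(-3/5,0]$.* Write $\lambda=-\nu$. The upper diagonal block of $\mathcal M+\nu\mathcal P$ is

$$
0<K_-=(1+\nu)B+\nu\le(1+\nu)(B+1).
$$

The Schur complement is $-\Sigma$, with $\Sigma=(1-\nu)A-\nu h+K_-^{-1}$. Take any $y$ with $\langle y,hy\rangle=1$, and put $c=\langle y,(A+h)y\rangle$. The Cauchy-Schwarz inequality and the right inequality in Eq. (15) give

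$$
1\le\langle y,K_-^{-1}y\rangle\langle hy,K_-hy\rangle\le(1+\nu)\,c\,\langle y,K_-^{-1}y\rangle .
$$

Consequently,

$$
\langle y,\Sigma y\rangle\ge(1-\nu)c-1+\frac1{(1+\nu)c}\ge2\sqrt{\frac{1-\nu}{1+\nu}}-1 .
$$

This is positive for $\nu<3/5$, so $\mathcal M+\nu\mathcal P$ is invertible. We have proved the following statement.

**Result 1.** *For every connected graph, every potential, every $g>0$ and every $\omega>0$,*

$$
\operatorname{spec}(\mathcal P^{-1}\mathcal M)\subset\left[-1,-\frac35\right]\cup\left[\frac1{\sqrt2},\frac{1+\sqrt5}2\right]. \tag{16}
$$

The ratio of the largest to the smallest modulus is at most $5\varphi/3<2.70$. This constant is nearly sharp. In a uniform gas, the matrix $\mathcal P^{-1/2}\mathcal M\mathcal P^{-1/2}$ restricted to constant vectors tends to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ as $\omega\to0$, and the ratio there is already $\varphi^2\approx2.62$.

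### 3.2. Solution at one frequency

Each block of $\mathcal P$ has the form $K=A+(\text{positive diagonal})$. By Eq. (2), $\psi K\psi$ is the conductance matrix of a resistor network in which every site also has a resistor to ground.

We use the following theorem of Kyng and Sachdeva [14, Theorem 3.1]. Let $\mathsf L$ be the Laplacian of a connected graph with $n$ vertices, $m$ edges and arbitrary positive weights, and let $\gamma>1$. One can compute a Cholesky factorization of a matrix $\tilde{\mathsf L}$, with expected time and size $O(\gamma^2m\log^3n)$, such that $\mathsf L/2\le\tilde{\mathsf L}\le3\mathsf L/2$ with probability at least $1-2n^{-\gamma}$.

Let $\mathsf L$ be the Laplacian of our network with the ground as an extra vertex, and let $If=(f,-\sum_rf_r)$. Then $K^{-1}=\psi I^\top\mathsf L^+I\psi$, where $+$ denotes the pseudoinverse. Replacing $\mathsf L$ by $\tilde{\mathsf L}$ yields a symmetric operator $Z_K$, applied in nearly linear time, with

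$$
\tfrac23K^{-1}\le Z_K\le2K^{-1}. \tag{17}
$$

We assume for now that all factorizations succeed.

Suppose that $G$ is symmetric, that $Z>0$, and that the eigenvalues of $ZG$ have moduli in $[c_1,c_2]$ with $c_1>0$. Summing a geometric series shows that the symmetric operator

$$
X_k=c_2^{-2}\sum_{l=0}^{k-1}\left[1-c_2^{-2}(ZG)^2\right]^lZGZ
$$

obeys

$$
\left\|Z^{-1/2}(X_k-G^{-1})Z^{-1/2}\right\|\le c_1^{-1}\left(1-c_1^2/c_2^2\right)^k . \tag{18}
$$

Applying $X_k$ takes $O(k)$ applications of $G$ and $Z$. We use this iteration twice.

First take $G=B+\omega$ and $Z=Z_{B+\omega}$, so that $\|Z\|\le2/\omega$. Define $\tilde h\psi=\omega X_k\psi$. Since $|\psi|/\psi_{\min}\le\sqrt{n\kappa}$, the error $|\tilde h_r-h_r|$ is at most $2\sqrt{n\kappa}$ times the right-hand side of Eq. (18). By Eq. (14), $k=O(\ln[n\kappa(1+1/\omega)])$ steps ensure $h/2\le\tilde h\le3h/2$ at every site.

Next take $G=\mathcal M$ and $Z=\operatorname{diag}(Z_{B+\omega},Z_{A+\omega\tilde h})$. Then $\frac49\mathcal P^{-1}\le Z\le4\mathcal P^{-1}$. These bounds control the singular values of $\mathcal P^{1/2}Z^{1/2}$, so Result 1 allows the absolute constants $c_1=4/15$ and $c_2=4\varphi$.

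The lower diagonal block of $\mathcal M^{-1}$ is $-(D^\top D+\omega^2B^{-1})^{-1}$. The Woodbury identity therefore gives the Cayley transform of $Y$:

$$
C_\omega:=\frac{Y-\omega^2}{Y+\omega^2}=-1-2D\,(\mathcal M^{-1})_{22}\,D^\top . \tag{19}
$$

Let $\tilde C_\omega$ be the same expression with $X_k$ in place of $\mathcal M^{-1}$. It is symmetric. Since

$$
DZ_{22}D^\top\le4D(A+\omega h)^{-1}D^\top\le4,
$$

Eq. (18) implies

$$
\|\tilde C_\omega-C_\omega\|\le\delta'\qquad\text{after }k=O(\ln(1/\delta'))\text{ steps}. \tag{20}
$$

This number of steps is independent of the frequency, the system size and the potential.

### 3.3. Rational expansion

The Chebyshev recurrence is now replaced by a recurrence of Cayley transforms. We use the classical Takenaka-Malmquist expansion [23], with geometrically spaced nodes as in Newman's construction [24], and derive the error bound that we need.

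Let $f$ be analytic for $\operatorname{Re}x>0$ and real on the positive axis, with

$$
|f(x)|\le\max(1,1/|x|). \tag{21}
$$

We wish to apply $f(Y)=\sum_jf(E_j^2)z_jz_j^\top$. For $0<\zeta<1$, introduce

$$
f_0(x)=\frac{x\,f(x)}{(x+\zeta a)(1+\zeta x)} .
$$

On $[a,1]$ we have $|f-f_0|\le2\zeta/a$. In the right half-plane we have $|f_0|\le(\zeta a)^{-1}|1+\zeta x|^{-1}$.

Normalize the Hardy space $H^2$ of this half-plane by $\|f\|^2=(2\pi)^{-1}\int|f(i\tau)|^2d\tau$. Its reproducing kernel at $s>0$ is $1/(x+s)$, so that $|f(s)|\le\|f\|/\sqrt{2s}$ for $f\in H^2$. The bound above gives $\|f_0\|\le(\zeta a)^{-1}(2\zeta)^{-1/2}$.

For $k=1,\dots,J$, set

$$
s_k=a^{k/J},\qquad \chi_k(x)=\frac{x-s_k}{x+s_k},\qquad\pi_k=\chi_1\cdots\chi_k,\qquad\pi_0=1,
$$

and define recursively

$$
\gamma_k=f_{k-1}(s_k),\qquad f_k=\frac{f_{k-1}-\gamma_k(1-\chi_k)}{\chi_k}. \tag{22}
$$

The nodes are distinct, so all $\gamma_k$ follow from the values $f_0(s_l)$ in $O(J^2)$ operations. Multiplying Eq. (22) by $\pi_k$ and summing over $k$ gives

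$$
f_0=\sum_{k=1}^J\gamma_k(\pi_{k-1}-\pi_k)+f_J\pi_J . \tag{23}
$$

The term $\gamma_k(1-\chi_k)$ is the orthogonal projection of $f_{k-1}$ on the reproducing kernel at $s_k$. The remainder vanishes at $s_k$, and dividing it by $\chi_k$ preserves its norm. Hence $\|f_k\|\le\|f_0\|$. It follows that every $|\gamma_k|$ is at most $(\zeta a)^{-3/2}$, and so is $|f_J|$ on $[a,1]$.

For any $x\in[a,1]$, at least $\lfloor J/\ln(1/a)\rfloor$ nodes satisfy $|\ln(x/s_k)|\le1$. For these nodes $|\chi_k(x)|\le\tanh\frac12<\frac12$, and for all others $|\chi_k(x)|\le1$. This bounds $\pi_J$.

The operator actually applied is

$$
R=\sum_{k=1}^J\gamma_k(\tilde\Pi_{k-1}-\tilde\Pi_k),\qquad\tilde\Pi_k=\tilde C_{\sqrt{s_k}}\,\tilde\Pi_{k-1},\qquad\tilde\Pi_0=1 . \tag{24}
$$

It takes $J$ Cayley steps, and so does $R^\top$ by Horner's rule. The exact Cayley transforms are contractions. For $J\delta'\le1$, Eq. (20) therefore gives $\|\tilde\Pi_k-\pi_k(Y)\|\le(1+\delta')^k-1\le2J\delta'$.

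Since $D^\top$ annihilates the kernel of $Y$ and has norm at most one, the three errors add up to

$$
\left\|D^\top[R-f(Y)]\right\|\le\frac{2\zeta}a+(\zeta a)^{-3/2}\left(2^{-\lfloor J/\ln(1/a)\rfloor}+4J^2\delta'\right). \tag{25}
$$

For a target error $0<\delta<1$, take $\zeta=\delta a/6$. The right-hand side is then at most $\delta$ for suitable

$$
J=O\!\left(\ln^2\frac{n\kappa}\delta\right),\qquad\ln\frac1{\delta'}=O\!\left(\ln\frac{n\kappa}\delta\right). \tag{26}
$$

### 3.4. Calculation of the density matrix

With $E=\sqrt x$ and $\sigma=1,3$, define the four functions

$$
f^v_\sigma(x)=\sqrt{1+N(E)}\;E^{-\sigma/2},\qquad f^u_\sigma(x)=e^{-E/2T}f^v_\sigma(x).
$$

At $T=0$ we set $N=0$ and $f^u_\sigma=0$. Equation (5) gives

$$
\begin{aligned}
F_v&:=\tfrac12\left[D^\top f_1^v(Y)-BD^\top f_3^v(Y)\right]=\sum_j\sqrt{1+N_j}\;v_jz_j^\top,\\
F_u&:=\tfrac12\left[D^\top f_1^u(Y)+BD^\top f_3^u(Y)\right]=\sum_j\sqrt{N_j}\;u_jz_j^\top .
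\end{aligned} \tag{27}
$$

The $z_j$ are orthonormal, so the $n\times2m$ matrix $F=(F_v,F_u)$ satisfies

$$
S(r,r')=|F^\top b|^2 . \tag{28}
$$

For $\operatorname{Re}x>0$ we have $\operatorname{Re}E\ge|E|/\sqrt2$. The quantity $1-e^{-E/T}$ then has a positive real part, so the four functions are analytic. Moreover,

$$
|1+N(E)|\le\left(1-e^{-\operatorname{Re}E/T}\right)^{-1}\le1+\sqrt2\,T/|E| .
$$

After division by $2\sqrt{1+T}$, all four functions therefore obey Eq. (21).

Let $\tilde F$ be obtained by inserting the approximations (24), with target error $\delta$, in Eq. (27). This matrix is only applied to vectors and is never stored. It satisfies $\|\tilde F-F\|\le2\sqrt2\,\delta\sqrt{1+T}$. Combined with Eq. (10), this gives

$$
\left|\,|\tilde F^\top b|-\sqrt S\,\right|\le16\kappa\delta\sqrt S .
$$

The temperature has dropped out. With $\delta=\epsilon/(160\kappa)$ we obtain, for all pairs of sites,

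$$
(1-\epsilon/4)\,S\le|\tilde F^\top b|^2\le(1+\epsilon/4)\,S . \tag{29}
$$

One pair thus requires one application of $\tilde F^\top$. To obtain all pairs at once we use a random projection [15, 25]. The required concentration bound is the following [26]. For $G\ge0$ and $\epsilon'\le1/2$, consider the average of $\langle\xi,G\xi\rangle$ over $k$ independent standard Gaussian vectors. It differs from $\operatorname{tr}G$ by more than $\epsilon'\operatorname{tr}G$ with probability at most

$$
2e^{-k\epsilon'^2/8}. \tag{30}
$$

Draw $k=\lceil32\epsilon^{-2}\ln(2n^3)\rceil$ such vectors $\xi^{(i)}\in\mathbb R^{2m}$, and set

$$
\Phi_i(r)=\frac{(\tilde F\xi^{(i)})_r}{\psi_r\sqrt k},\qquad\tilde g_1(r,r')=\exp\left[-\tfrac12|\Phi(r)-\Phi(r')|^2\right]. \tag{31}
$$

The squared distance in Eq. (31) is the average of $\langle\xi^{(i)},\tilde F^\top b\rangle^2$. Apply Eq. (30) with $\epsilon'=\epsilon/2$ to each of the fewer than $n^2/2$ pairs. Together with Eq. (29), this shows that all squared distances lie between $(1-\epsilon)S$ and $(1+\epsilon)S$, except with probability at most $1/(2n)$.

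It remains to count operations. There are $J=O(\Theta^2)$ frequencies, with two factorizations each. We choose $\gamma$ in the Kyng-Sachdeva theorem by $n^\gamma=8Jn$, so that all factorizations succeed except with probability at most $1/(2n)$. Each then costs $O(m\Theta^3)$ to build or to apply. Each landscape and each Cayley step takes $O(\Theta)$ applications. The preparation, and every subsequent application of $\tilde F$ or $\tilde F^\top$, therefore costs $O(m\Theta^6)$. We arrive at the main result of this work.

**Result 2.** *Let the ground state $\psi$ be given on a connected graph with $n$ sites and $m$ bonds, for an arbitrary potential. Let $T\ge0$ and $0<\epsilon\le1/2$.*

*(i) The table $\Phi$ of Eq. (31) is computed in $\tilde O(m\epsilon^{-2})$ operations. It contains $O(\epsilon^{-2}\ln n)$ numbers per site, and any value of $\tilde g_1$ is read from it in $O(\epsilon^{-2}\ln n)$ operations. With probability at least $1-1/n$,*

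$$
g_1(r,r')^{1+\epsilon}\le\tilde g_1(r,r')\le g_1(r,r')^{1-\epsilon}\qquad\text{for all }r,r' . \tag{32}
$$

*(ii) For one prescribed pair, the same accuracy and success probability are reached in $\tilde O(m)$ operations. The cost is then polylogarithmic in $1/\epsilon$.*

*Both costs are uniform in $T$.*

Equation (32) bounds the relative error of $\ln g_1$. It therefore remains informative where $g_1$ is exponentially small, which is what is needed to distinguish exponential from algebraic decay. In addition, $\tilde g_1$ is a Gaussian kernel. It is thus positive semidefinite with unit diagonal, as a reduced density matrix must be.

## 4. Application to disordered bosons

### 4.1. Gaussian disorder of arbitrary strength

Disorder enters Result 2 only through $\ln\kappa$. A macroscopic barrier could make this quantity as large as a power of $L$. We now show that this does not happen for the random potentials of Refs. [5, 6, 8].

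We restore energy units and consider the periodic cubic lattice with hopping $t$. Let $V$ be a centered stationary Gaussian field with variance $\Delta^2>0$ and

$$
\left|\overline{V_rV_{r'}}\right|\le C_0e^{-|r-r'|/\eta},
$$

where the distance is periodic. This covers the periodized Gaussian correlation function. Write $w=g\rho_0$, and fix the mean interaction energy $U=n^{-1}\sum_rw_r>0$. Fix also a probability $P\in(0,1)$. Constants in this subsection may depend on $d,t,\Delta,C_0,\eta,U$ and $P$, but not on $L$.

*Chemical potential.* Multiply the GPE by $g\psi$, sum over sites and drop the nonnegative kinetic term. This gives $\sum_rw_r^2\le\sum_r(\mu-V_r)w_r$. By the Cauchy-Schwarz inequality,

$$
nU^2\le\sum_rw_r^2\le\sum_r(\mu-V_r)_+^2 .
$$

Choose $\mu_0<0$ such that $\overline{(\mu_0-V_r)_+^2}\le PU^2/2$. By Markov's inequality, $\mu\ge\mu_0$ except with probability at most $P/2$.

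*Largest energy.* Except with probability at most $2/n$, we have $\max|V|\le2\Delta\sqrt{\ln n}$. The GPE at a minimum of $\psi$ gives $\mu\le\max V+U$. At a maximum of $\psi$ it gives $\max w\le\mu-\min V$. Hence $\Lambda=O(\sqrt{\ln n})$.

*Smallest density.* The GPE reads $A_{rr}\psi_r=t\sum_{r'\sim r}\psi_{r'}$, with $A_{rr}=2dt+V_r+w_r-\mu$. In particular $A_{rr}>0$. Call a site deep if

$$
V_r\le V_*:=\mu_0-2dt-U .
$$

Then $w_r\ge U$ at every deep site. The same equation gives $\psi_r\ge(t/\Lambda)\psi_{r'}$ for neighboring sites. If every site lies within graph distance $\ell$ of a deep site, it follows that

$$
\min_rw_r\ge U(t/\Lambda)^{2\ell}. \tag{33}
$$

*Distance to a deep site.* Let $p_*>0$ be the probability that a given site is deep. Choose $\theta>0$ so small that

$$
e^{-c}:=(1-p_*)\sqrt{\frac{1+\theta}{1-\theta}}<1 .
$$

Near a given site, select $k$ points of a cubic grid. If the grid spacing is a large enough constant, Gershgorin's theorem places their covariance matrix between $(1-\theta)\Delta^2$ and $(1+\theta)\Delta^2$, uniformly in $k$. Their joint density is then at most $[(1+\theta)/(1-\theta)]^{k/2}$ times that of independent Gaussians of variance $(1+\theta)\Delta^2$.

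Since $V_*<0$, each of these independent variables lies below $V_*$ with probability at least $p_*$. The probability that none of the $k$ points is deep is thus at most $e^{-ck}$. We take $k=\lceil2c^{-1}\ln n\rceil$ and use a union bound over sites. Except with probability at most $1/n$, we may then choose $\ell=O((\ln n)^{1/d})$ in Eq. (33). Collecting these estimates gives the following statement.

**Result 3.** *For every dimension, every $\Delta,U>0$ and every $P\in(0,1)$, there is a constant $C$ such that, for all sufficiently large $L$,*

$$
\ln\kappa\le C(\ln n)^{1/d}\ln\ln n \tag{34}
$$

*with probability at least $1-P$ over the disorder. For these samples, the all-pairs approximation (32) costs $n\epsilon^{-2}\operatorname{polylog}(n/\epsilon)$ operations.*

No condition on $\Delta/U$ was used. The scaling is therefore nearly linear in the superfluid, at the transition and arbitrarily deep in the Bose glass.

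### 4.2. Cumulative density of states

Reference [8] characterizes the two-dimensional gas by the low-energy behavior of $\mathcal N(E)=\#\{j:E_j\le E\}$. A Chebyshev expansion needs of order $E_{\max}/E$ moments to resolve the scale $E$. Equation (20) removes this factor.

We return to $\Lambda=1$. By Eq. (8), only $\sqrt a\le E\le1$ needs to be considered. Let $\Pi$ be the projector on the range of $D$. On this range, the eigenvalues of $C_E$ are $\tanh\ln(E_j/E)$.

Take $\delta=c_0\epsilon/m$, with a small absolute constant $c_0$, and use Eq. (20) with $\delta'=\delta$. Define

$$
\hat C=\frac{\tilde C_E}{1+\delta},\qquad\hat\Pi=\frac{1+\tilde C_{\sqrt{\delta a}}}2 .
$$

Then $\|\hat C\|\le1$, $\|\hat C-C_E\|\le2\delta$ and $\|\hat\Pi-\Pi\|\le2\delta$. By the form of Eq. (19), $\hat C$ commutes with $\Pi$.

Let $Q(x)$ be the probability of more than $k/2$ successes in $k=\lceil32\epsilon^{-2}\ln(1/\delta)\rceil$ independent trials, each with success probability $(1-x)/2$. This is a polynomial of degree at most $k$ that maps $[-1,1]$ into $[0,1]$. By Hoeffding's inequality, $Q\ge1-\delta$ for $x\le-\epsilon/4$, and $Q\le\delta$ for $x\ge\epsilon/4$.

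We have $\tanh\epsilon-2\delta\ge\epsilon/4$. Weyl's eigenvalue perturbation bound on the range of $D$ then gives

$$
\mathcal N(e^{-\epsilon}E)-2n\delta\le\operatorname{tr}\left[\Pi\,Q(\hat C)^2\,\Pi\right]\le\mathcal N(e^\epsilon E)+n\delta .
$$

Replacing $\Pi$ by $\hat\Pi$ changes the trace by $O(m\delta)$. We estimate the new trace to relative accuracy $\epsilon$ by Eq. (30). This takes $O(\epsilon^{-2}\ln n)$ Gaussian vectors, with $O(k)$ Cayley steps each, and yields the following statement.

**Result 4.** *For any $E>0$, one can compute in $\tilde O(m\epsilon^{-4})$ operations a number $\tilde{\mathcal N}$ such that, with probability at least $1-1/n$,*

$$
(1-\epsilon)\,\mathcal N(e^{-\epsilon}E)-\epsilon\le\tilde{\mathcal N}\le(1+\epsilon)\,\mathcal N(e^\epsilon E)+\epsilon . \tag{35}
$$

*The cost is uniform in $E$.*

## 5. Summary and outlook

We have shown that one landscape function per frequency reduces the Bogoliubov operator to two resistor networks, with a condition number below 2.7 in every potential. The one-body density matrix then follows for all pairs of points in nearly linear time, at any temperature and with a controlled relative error on its logarithm. For Gaussian disorder this holds at every disorder strength and in every dimension. The cumulative density of states is obtained with the same scaling in system size, down to arbitrarily low energies.

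These statements have definite limits. They concern the Bogoliubov expression (6), and do not address its accuracy for the many-body problem. The solution of the GPE is an input, and rounding errors have not been analyzed. The powers of the logarithms have not been optimized, and the system size at which the scheme overtakes the KPM in practice has not been determined. Since Result 1 does not depend on how the two resistor networks are solved, an implementation could use multigrid for that step. Finally, the proof of Eq. (15) relies on positive hoppings and a positive ground state. The extension to condensates with vortices or gauge fields remains open.
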